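\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Multilinear commutators with arbitrary $A_\infty$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
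\subjclass[2020]{42B20}
\keywords{Multilinear Riesz transforms, commutators, two-weight inequalities, weighted BMO, testing conditions}

\begin{document}

\begin{abstract}
We characterize the symbols whose iterated commutators with all multilinear Calder\'on--Zygmund operators satisfy a two-weight inequality, assuming only that the target weight and the dual input weights belong to $A_\infty$. The answer is a pair of Carleson conditions, and two Riesz transforms suffice to detect them. For genuinely multilinear weights we remove the hypothesis on the Bloom weight from a theorem of K.~Li, and we show that its remaining hypotheses are necessary.
\end{abstract}

\maketitle

\section{Introduction}

The commutator $[b,T]f=bTf-T(bf)$ of a singular integral $T$ measures the oscillation of $b$. Coifman, Rochberg and Weiss \cite{CRW} proved that the commutators with the Riesz transforms are bounded on $L^p$ exactly when $b\in\BMO$. For the Hilbert transform and $\mu,\lambda\in A_p$, Bloom \cite{Bloom} showed that boundedness from $L^p(\mu)$ to $L^p(\lambda)$ is equivalent to
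\[
\|b\|_{\BMO_\nu}:=\sup_Q\frac1{\nu(Q)}\int_Q|b-\av{b}_Q|<\infty,\qquad \nu=(\mu/\lambda)^{1/p}.
\]
General operators and higher orders were treated in \cite{ST,HLW,LOR17,LOR19,Hyt}, and different exponents in \cite{HLS,LLO}. Very recently J.~Li and K.~Li \cite{LL} obtained the higher order lower bound for complex symbols. Without Muckenhoupt conditions on the two spaces, sufficient conditions involving Orlicz bumps are available, but they do not match the necessary ones; see \cite{IPT,CMT,LOR21}.

For an $n$-linear operator $T$ put $[b,T]_1\vec f=bT\vec f-T(bf_1,f_2,\dots,f_n)$ and
\[
C_{\vec b}(T)=[b_k,\dots,[b_1,T]_1\dots]_1 .
\]
We write $C_b^k(T)$ if all the symbols equal $b$. The choice of the first entry is only a matter of labelling. The natural weights here are the classes $A_{\vec p}$ of \cite{LOPTT}. After the work of Kunwar and Ou \cite{KO}, K.~Li \cite{Li} proved that, for $\theta_\ell\ge0$ with $\sum_\ell\theta_\ell=1$,
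\begin{equation}\label{eq:li}
\Big\|C_{\vec b}(T):\prod_{j}L^{p_j}(w_j)\to L^p\Big(\lambda_1^{\frac p{p_1}}\prod_{j\ge2}w_j^{\frac p{p_j}}\Big)\Big\|\lesssim\prod_{\ell=1}^k\|b_\ell\|_{\BMO_{\nu^{\theta_\ell}}},
\end{equation}
where $\nu=(w_1/\lambda_1)^{1/p_1}$, together with a lower bound for $C_b^k(T)$. There are three hypotheses:
\[
(w_1,\dots,w_n)\in A_{\vec p},\qquad (\lambda_1,w_2,\dots,w_n)\in A_{\vec p},\qquad \nu^{\max_\ell\theta_\ell}\in A_\infty.
\]
Zeng \cite{Zeng} extended the bilinear result for one symbol to target exponents $q\ne p$. The upper bound there keeps the analogues of all three hypotheses and assumes $p,q>1$.

We give a characterization that needs none of the three. Throughout the paper
\[
n\ge2,\qquad 1<p_1,\dots,p_n<\infty,\qquad \frac1p=\sum_{j=1}^n\frac1{p_j},\qquad p\le q<\infty,
\]
and $\|\cdot\|$ is the operator norm from $L^{p_1}(w_1)\times\dots\times L^{p_n}(w_n)$ to $L^q(v)$. Our only standing assumption on the weights is
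\begin{equation}\label{eq:standing}
\sigma_0:=v\in A_\infty,\qquad \sigma_j:=w_j^{1-p_j'}\in A_\infty,\quad 1\le j\le n.
\end{equation}
It holds in the setting of \eqref{eq:li}, and it imposes no relation between the weights. Symbols are arbitrary measurable functions $\R^d\to\C$.

Let $t_0=q$ and $t_j=p_j'$ for $j\ge1$. For $a\in\{0,1\}$ and a cube $Q$ define
\[
\mu_a(Q)=\inf_{c\in\C}\int_Q|b-c|^{kt_a}\sigma_a,\qquad
\kappa_a(Q)=\frac1{|Q|^n}\prod_{\substack{0\le j\le n\\ j\ne a}}\sigma_j(Q)^{\frac1{t_j}},
\]
and set
\[
B_a=\sup_Q\kappa_a(Q)\mu_a(Q)^{\frac1{t_a}},\qquad
\frac1{s_a}=\Big(\frac1{t_{1-a}}-\sum_{j=2}^n\frac1{p_j}\Big)_+ .
\]
If $s_a=\infty$ or $B_a=\infty$, let $N_a=B_a$. Otherwise $t_a>1$ and $s_a\ge t_a'$, and we let $N_a$ be the least constant such that
\begin{equation}\label{eq:test}
\Big(\sum_{Q\in\cS}\big(\kappa_a(Q)\mu_a(Q)\big)^{s_a}\Big)^{\frac1{s_a}}\le N_a\,\mu_a(R)^{\frac1{t_a'}}
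\end{equation}
for every cube $R$ and every sparse family $\cS$ of dyadic subcubes of $R$. This is a testing condition in the spirit of Sawyer \cite{Saw}, with the oscillation $\mu_a$ in place of a measure. Taking $\cS=\{R\}$ gives $B_a\le N_a$. If $q=p$, then $s_1=p_1$, while $s_0=p'$ for $p>1$ and $s_0=\infty$ for $p\le1$.

Let $\cR_i$ be the $n$-linear Riesz transform with kernel
\[
\frac{(x-y_i)\cdot e_1}{\big(\sum_{j=1}^n|x-y_j|^2\big)^{(nd+1)/2}} .
\]

\begin{thm}\label{thm:main1}
Assume \eqref{eq:standing}, let $k\ge1$ and let $b$ be measurable. For every $n$-linear Calder\'on--Zygmund operator $T$,
\[
\|C_b^k(T)\|\lesssim N_0+N_1\lesssim\|C_b^k(\cR_1)\|+\|C_b^k(\cR_2)\|.
\]
In particular, $C_b^k(T)$ is bounded for all such $T$ if and only if it is bounded for $T=\cR_1,\cR_2$, and this happens if and only if $N_0+N_1<\infty$.
\end{thm}

\begin{rem}
The constants $N_a$ cannot be replaced by the $B_a$, or by a Bloom norm, even if $q=p$, $w_1=\dots=w_n=1$ and $v\in A_2$. See Example \ref{ex}.
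\end{rem}

Next we determine when a condition of Bloom type is the right one. Let $\omega_Q(b)$ be the least $\rho\ge0$ such that
\begin{equation}\label{eq:omega}
|\{x\in Q:|b(x)-c|>\rho\}|\le2^{-d-2}|Q|\quad\text{for some }c\in\C,
\end{equation}
and define
\[
W(Q)=\frac1{|Q|^n}\prod_{j=0}^n\sigma_j(Q)^{\frac1{t_j}},\qquad [b]_\theta=\sup_QW(Q)^\theta\omega_Q(b).
\]
Under the hypotheses of \eqref{eq:li} we have $[b_\ell]_{\theta_\ell}\sim\|b_\ell\|_{\BMO_{\nu^{\theta_\ell}}}$, by Remark \ref{rem:bmo}. Thus the case $q=p$ of the next theorem is \eqref{eq:li} without its third hypothesis.

\begin{thm}\label{thm:main2}
Let $p_1\le q_1<\infty$, $\vec q=(q_1,p_2,\dots,p_n)$ and $\frac1q=\frac1{q_1}+\sum_{j\ge2}\frac1{p_j}$. Suppose that $(w_1,\dots,w_n)\in A_{\vec p}$ and $(\lambda_1,w_2,\dots,w_n)\in A_{\vec q}$, and let $v=\lambda_1^{q/q_1}\prod_{j\ge2}w_j^{q/p_j}$. If $\theta_\ell\ge0$ and $\sum_{\ell=1}^k\theta_\ell=1$, then every $n$-linear Calder\'on--Zygmund operator $T$ satisfies
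\[
\|C_{\vec b}(T)\|\lesssim\prod_{\ell=1}^k[b_\ell]_{\theta_\ell}.
\]
\end{thm}

\begin{thm}\label{thm:main3}
Assume only \eqref{eq:standing}.
\begin{enumerate}
\item If $T$ is a non-degenerate $n$-linear Calder\'on--Zygmund operator, then
\[
[b]_{1/k}^k\lesssim\Big\|C_b^k(T):\prod_jL^{p_j}(w_j)\to L^{q,\infty}(v)\Big\|.
\]
\item Let $q=p$ and define $\lambda_1$ by $v=\lambda_1^{p/p_1}\prod_{j\ge2}w_j^{p/p_j}$. Then $\|C_b^k(\cR_1)\|\lesssim[b]_{1/k}^k$ holds for all $b$ if and only if both $(w_1,\dots,w_n)$ and $(\lambda_1,w_2,\dots,w_n)$ belong to $A_{\vec p}$.
\end{enumerate}
\end{thm}

\begin{rem}
An example in \cite{Li} has both tuples in $A_{\vec p}$ and $\nu=|x|^{-1}$ on $\R$, so that $\BMO_\nu$ is not defined. Theorems \ref{thm:main2} and \ref{thm:main3} give a characterization in this case too. They also cover $p\le1$, $p<q$, where the upper bound is left open in \cite{Zeng}. We do not treat $q<p$. Complex symbols in themselves are not claimed as new, since it is pointed out in \cite{LL} that the method of that paper extends to multilinear operators.
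\end{rem}

Under \eqref{eq:standing} alone the John--Nirenberg inequalities behind \eqref{eq:li} can fail. For the upper bound we instead realize $\mu_a$ as a measure on a tree of cubes and apply Carleson embedding there. The lower bound must capture all the scales in \eqref{eq:test} with a single test function, and here multilinearity helps: once $x$ lies to the right of $y_2$, the kernel of $\cR_2$ is positive for \emph{every} $y_1$. We therefore keep the first input fixed and separate the cubes by random signs in the other inputs. The resulting tails are absorbed by means of the upper bound. Random signs were used for commutator lower bounds by Hyt\"onen \cite{Hyt}, and by Cao \cite{Cao} to pass from multilinear Riesz transforms to sparse operators on Banach function spaces.

Section \ref{sec:aux} collects definitions and lemmata. The two halves of Theorem \ref{thm:main1} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and the other two theorems in Section \ref{sec:bloom}. Section \ref{sec:ex} contains the example.

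\section{Definitions and auxiliary lemmata}\label{sec:aux}

\subsection{Basic notations}
Implicit constants may depend on $n,d,k$, the exponents, the operator and the weight characteristics, but not on the symbols. We write $\av{f}_Q$ and $\av{f}_Q^\sigma$ for averages with respect to Lebesgue measure and to $\sigma$, and $\cD(R)$ for the dyadic subcubes of $R$. We fix $3^d$ dyadic grids $\cD_\iota$ such that every cube $Q$ lies in some $P\in\bigcup_\iota\cD_\iota$ with $\ell(P)\le6\ell(Q)$.

A subfamily $\cS$ of a dyadic grid is $\eta$-sparse if there are disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\ge\eta|Q|$. \emph{Sparse} means $\frac12$-sparse. By \cite[Section 6]{LN}, $\cS$ is $\eta$-sparse if and only if $\sum_{Q\in\cS,Q\subset R}|Q|\le\eta^{-1}|R|$ for all $R\in\cS$, and then it is a union of $C(\eta)$ sparse families. A family has \emph{depth at most $J$} if the ratio of any two of its side lengths is at most $2^J$.

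\subsection{Weights}
A weight $\sigma\in A_\infty=\bigcup_rA_r$ is doubling, satisfies a reverse H\"older inequality, and has $\av{\sigma}_Q\sim\exp\av{\log\sigma}_Q$. Also $\sigma(E)\gtrsim_\eta\sigma(Q)$ whenever $E\subset Q$ and $|E|\ge\eta|Q|$. Hence, for an $\eta$-sparse $\cS$ and $c_Q\ge0$,
\begin{align}
\sum_{Q\in\cS}\big(\av{|f|}_Q^\sigma\big)^r\sigma(Q)&\lesssim\int|f|^r\sigma,&&1<r<\infty,\label{eq:carl}\\
\int\Big(\sum_{Q\in\cS}c_Q1_Q\Big)^r\sigma&\lesssim\sum_{Q\in\cS}c_Q^r\sigma(Q),&&0<r<\infty.\label{eq:sum}
\end{align}
Indeed, \eqref{eq:carl} follows from the boundedness of the dyadic maximal operator $M^\sigma$. Inequality \eqref{eq:sum} is dual to it for $r>1$ and trivial for $r\le1$. Both use only that $\sigma(E_Q)\gtrsim\sigma(Q)$.

With $w=\prod_jw_j^{p/p_j}$, the condition $(w_1,\dots,w_n)\in A_{\vec p}$ means that
\[
\sup_Q\av{w}_Q^{1/p}\prod_{j=1}^n\av{\sigma_j}_Q^{1/p_j'}<\infty.
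\]
It implies $w,\sigma_1,\dots,\sigma_n\in A_\infty$; see \cite{LOPTT}.

\subsection{Oscillations and BMO spaces}
The least $\rho$ in \eqref{eq:omega} is finite. It is attained, since the centres along a minimizing sequence are bounded and Fatou's lemma applies. Let $m_Q=m_Q(b)$ be a corresponding $c$, and abbreviate $\omega_Q=\omega_Q(b)$. The first part of the next lemma is Lerner's formula \cite{Ler}, made uniform in $Q$ as in \cite[Lemma 5.1]{LOR17}.

\begin{lem}\label{lem:osc}
\begin{enumerate}
\item Every finite sparse family $\cS$ is contained in a $\frac16$-sparse family $\wt\cS$ such that, almost everywhere,
\[
|b-m_Q|1_Q\le2\sum_{P\in\wt\cS,\,P\subset Q}\omega_P1_P,\qquad Q\in\cS.
\]
\item If $\sigma\in A_\infty$, $0<\tau<\infty$ and $\cS'\subset\cD(Q)$ is $\frac16$-sparse, then
\[
\int_Q|b-m_Q|^\tau\sigma+\sum_{P\in\cS'}\omega_P^\tau\sigma(P)\lesssim\inf_c\int_Q|b-c|^\tau\sigma.
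\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Omega_P=\{x\in P:|b-m_P|>\omega_P\}$, and let $\mathcal C(P)$ consist of the maximal $P'\in\cD(P)$ with $|P'\cap\Omega_P|>2^{-d-1}|P'|$. These cubes cover $\Omega_P$ up to a null set and have total measure at most $|P|/2$. Generate $\wt\cS$ from the maximal cubes of $\cS$, taking as children of $P$ the maximal members of $\mathcal C(P)\cup\{Q\in\cS:Q\subsetneq P\}$. Then $\cS\subset\wt\cS$.

Each descendant of $P\in\wt\cS$ is obtained by iterating $\mathcal C$, starting from $P$ or from a cube of $\cS$ inside $P$. So $P$ and its descendants have total measure at most $2|P|+2\sum_{Q\in\cS,Q\subset P}|Q|\le6|P|$. Thus $\wt\cS$ is $\frac16$-sparse, and almost every point lies in finitely many of its cubes.

A child $P'$ of $P$ satisfies $|P'\cap\Omega_P|\le|P'|/2$. It therefore contains a point outside $\Omega_P\cup\Omega_{P'}$, and so $|m_P-m_{P'}|\le\omega_P+\omega_{P'}$. Off the children, $|b-m_P|\le\omega_P$ almost everywhere in $P$. Telescoping gives the claim.

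(2) Choose $\delta<\tau$ with $\sigma\in A_{\tau/\delta}$. Chebyshev's inequality gives $\omega_P^\delta\le2^{d+2}\av{|b-c|^\delta}_P$, whence
\[
\sum_{P\in\cS'}\omega_P^\tau\sigma(P)\lesssim\int M(|b-c|^\delta1_Q)^{\tau/\delta}\sigma\lesssim\int_Q|b-c|^\tau\sigma.
\]
In particular this bounds $\omega_Q^\tau\sigma(Q)$. It also bounds $|m_Q-c|^\tau\sigma(Q)$, because $|m_Q-c|\le\omega_Q+|b-c|$ on $Q\setminus\Omega_Q$.
\end{proof}

\begin{rem}\label{rem:bmo}
Let $\nu=\prod_{j=0}^n\sigma_j^{-1/t_j}$, which agrees with the $\nu$ of \eqref{eq:li}, and let $\alpha=\frac1p-\frac1q=n-\sum_{j=0}^n\frac1{t_j}$. Then
\begin{equation}\label{eq:W}
W(Q)^{-1}\sim|Q|^\alpha\exp\av{\log\nu}_Q .
\end{equation}
If $u=\nu^{\theta/(1+\alpha\theta)}\in A_\infty$, this gives $W(Q)^{-\theta}|Q|\sim u(Q)^{1+\alpha\theta}$. Chebyshev's inequality and Lemma \ref{lem:osc}(1) then show that
\[
[b]_\theta\sim\sup_Q\frac1{u(Q)^{1+\alpha\theta}}\int_Q|b-\av{b}_Q|.
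\]
These are the norms used in \cite{Li} for $\alpha=0$ and in \cite{Zeng} for $\theta=1/k$.
\end{rem}

\subsection{Multilinear Calder\'on--Zygmund operators}
An $n$-linear Calder\'on--Zygmund operator $T$ is bounded for one H\"older tuple of Lebesgue spaces, with input exponents in $(1,\infty]$ and finite target exponent. For bounded compactly supported $f_j$ it satisfies
\[
T\vec f(x)=\int K(x,y)\prod_jf_j(y_j)\ud y\quad\text{for a.e. }x\notin\bigcap_j\operatorname{spt}f_j.
\]
With $D=\sum_j|x-y_j|$, we require $|K|\lesssim D^{-nd}$. Moreover, moving any one variable by $h$, where $|h|\le\frac12\max_j|x-y_j|$, changes $K$ by at most $D^{-nd}\psi(|h|/D)$ for a Dini modulus of continuity $\psi$. As in \cite{Li}, $T$ is \emph{non-degenerate} if for all $y\in\R^d$ and $r>0$ there is $x$ with $|x-y|\ge r$ and $|K(x,y,\dots,y)|\gtrsim r^{-nd}$. The $\cR_i$ and their transposes are Calder\'on--Zygmund operators \cite{GT}, and the $\cR_i$ are non-degenerate.

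We use the known fact \cite{DHL,Li18} that $T$ and
\[
M_T\vec f(x)=\sup_{P\ni x}\big\|T\vec f-T(f_11_{3P},\dots,f_n1_{3P})\big\|_{L^\infty(P)}
\]
map $L^1\times\dots\times L^1$ boundedly into $L^{1/n,\infty}$.

Call $\vec f$ \emph{admissible} if each $f_j$ is bounded with compact support and the symbols are bounded on $\{f_1\ne0\}$. Such tuples are dense in $\prod_jL^{p_j}(w_j)$, and all commutator norms are computed on them. For admissible $\vec f$ and any constants $c_\ell$,
\begin{equation}\label{eq:expand}
C_{\vec b}(T)\vec f=\sum_{A\subset\{1,\dots,k\}}(-1)^{\#A}\prod_{\ell\notin A}(b_\ell-c_\ell)\,T\Big(f_1\prod_{\ell\in A}(b_\ell-c_\ell),f_2,\dots,f_n\Big).
\end{equation}
We need the sparse domination of \cite{LOR17,KO,Li} with $m_Q$ in place of averages. The usual proof applies, and we recall it.

\begin{prop}\label{prop:sparse}
For $k\ge0$ and admissible $\vec f$ we have $\|C_{\vec b}(T)\vec f\|_{L^q(v)}\lesssim\sup_{\cS,A}\|\cA_{\cS,A}\vec f\|_{L^q(v)}$, where $\cS$ runs over finite sparse families and
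\[
\cA_{\cS,A}\vec f=\sum_{Q\in\cS}1_Q\prod_{\ell\notin A}|b_\ell-m_Q(b_\ell)|\,\Big\langle|f_1|\prod_{\ell\in A}|b_\ell-m_Q(b_\ell)|\Big\rangle_Q\prod_{j\ge2}\av{|f_j|}_Q.
\]
\end{prop}

\begin{proof}
Given $Q$, choose $Q^*\supset3Q$ in one of the grids $\cD_\iota$ with $\ell(Q^*)\le18\ell(Q)$. Apply \eqref{eq:expand} to $\vec f1_{3Q}$ with $c_\ell=m_{Q^*}(b_\ell)$, and call the arguments of $T$ there $\vec g_A$. Let $\Omega\subset Q$ be the set where $|T\vec g_A|+M_T\vec g_A>C\prod_j\av{|g_{A,j}|}_{3Q}$ for some $A$. For large $C$ we have $|\Omega|\le2^{-d-2}|Q|$.

The maximal $P\in\cD(Q)$ with $|P\cap\Omega|>2^{-d-1}|P|$ cover $\Omega$ up to a null set. They have total measure at most $|Q|/2$, and none is contained in $\Omega$. Therefore
\[
|C_{\vec b}(T)(\vec f1_{3Q})|1_Q\le C'\sum_A\cA_{\{Q^*\},A}\vec f+\sum_P|C_{\vec b}(T)(\vec f1_{3P})|1_P.
\]
Iterate, starting from an arbitrarily large cube containing the supports. The cubes $Q$ that occur form a sparse family. The map $Q\mapsto Q^*$ is boundedly many-to-one, and its image in each grid is $\eta(d)$-sparse. Splitting the images into sparse families and using monotone convergence finishes the proof.
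\end{proof}

\section{Proof of Theorem \ref{thm:main1}: the upper bound}\label{sec:upper}

We may assume $B_0,B_1<\infty$. For later use we prove a truncated estimate. Let $N_a^J$ be the least constant in \eqref{eq:test} when only cubes with $\ell(Q)\ge2^{-J}\ell(R)$ are allowed, and let $N_a^J=B_a$ if $s_a=\infty$. Then $N_a^J\uparrow N_a$ as $J\to\infty$. If $s_a<\infty$, the inequality $s_a\ge t_a'$ gives, for any family of cubes,
\begin{equation}\label{eq:trivial}
\Big(\sum_Q\big(\kappa_a(Q)\mu_a(Q)\big)^{s_a}\Big)^{\frac1{s_a}}\le B_a\Big(\sum_Q\mu_a(Q)\Big)^{\frac1{t_a'}}.
\end{equation}
Since $\sum_Q\mu_a(Q)\le\mu_a(R)$ for disjoint $Q\subset R$, it follows that
\begin{equation}\label{eq:finite}
N_a^J\le(J+1)B_a<\infty.
\end{equation}
All implicit constants below are independent of $J$.

\begin{lem}\label{lem:embed}
Let $a\in\{0,1\}$ with $t_a>1$, and let $\cS$ be a finite sparse family of depth at most $J$. Then
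\[
\Big\|\Big(\kappa_a(Q)\int_Q|b-m_Q|^k|h|\sigma_a\Big)_{Q\in\cS}\Big\|_{\ell^{s_a}}\lesssim N_a^J\|h\|_{L^{t_a'}(\sigma_a)}.
\]
\end{lem}

\begin{proof}
We drop the index $a$. For $s=\infty$ use H\"older's inequality and Lemma \ref{lem:osc}(2). Let $s<\infty$ and take $\wt\cS$ from Lemma \ref{lem:osc}(1). Define a measure $\pi$ on the countable set $\wt\cS$, and subsets $\widehat Q$ of it, by
\[
\pi(\{P\})=\omega_P^{kt}\sigma(P),\qquad\widehat Q=\{P\in\wt\cS:P\subset Q\}.
\]
Both parts of Lemma \ref{lem:osc}, together with \eqref{eq:sum}, give $\pi(\widehat Q)\sim\mu(Q)$ for $Q\in\cS$. Cubes with $\mu(Q)=0$ contribute nothing and are discarded.

Rubio de Francia's iteration $g=\sum_{i\ge0}(2t)^{-i}(M^\sigma)^i|h|$ gives $g\ge|h|$, $M^\sigma g\le2tg$ and $\|g\|_{L^{t'}(\sigma)}\le2\|h\|_{L^{t'}(\sigma)}$. Hence $\int_Pg\sigma\lesssim\int_{E_P}g\sigma$ for $P\in\wt\cS$, and \eqref{eq:sum} holds for the weight $g\sigma$. Consequently
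\[
\int_Q|b-m_Q|^k|h|\sigma\lesssim\sum_{P\in\widehat Q}\omega_P^k\av{g}_P^\sigma\sigma(P)=\int_{\widehat Q}G\ud\pi,
\]
where $G(P)=\omega_P^{k(1-t)}\av{g}_P^\sigma$ if $\omega_P>0$ and $G(P)=0$ otherwise. By \eqref{eq:carl},
\[
\|G\|_{L^{t'}(\pi)}^{t'}\le\sum_{P\in\wt\cS}\big(\av{g}_P^\sigma\big)^{t'}\sigma(P)\lesssim\|h\|_{L^{t'}(\sigma)}^{t'}.
\]

Let $G_Q$ be the $\pi$-average of $G$ on $\widehat Q$, let $G^*=\max_{Q\in\cS}G_Q1_{\widehat Q}$, and let $\cS_i$ consist of the maximal $R\in\cS$ with $G_R>2^i$. By \eqref{eq:test} and $s\ge t'$,
\begin{align*}
\sum_{Q\in\cS}\big(\kappa(Q)\mu(Q)G_Q\big)^s
&\lesssim\sum_{i\in\mathbb Z}2^{is}\sum_{R\in\cS_i}\sum_{Q\in\cS,\,Q\subset R}\big(\kappa(Q)\mu(Q)\big)^s\\
&\lesssim(N^J)^s\Big(\sum_i2^{it'}\sum_{R\in\cS_i}\pi(\widehat R)\Big)^{s/t'}
\lesssim(N^J)^s\|G^*\|_{L^{t'}(\pi)}^s.
\end{align*}
Any two sets $\widehat Q$ are nested or disjoint, so Doob's inequality completes the proof.
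\end{proof}

When all the symbols equal $b$, write $\cA_\cS^0=\cA_{\cS,\emptyset}$ and $\cA_\cS^1=\cA_{\cS,\{1,\dots,k\}}$. For a finite subfamily $\mathcal P$ of a dyadic grid put
\[
\mathcal M_{\mathcal P}\vec f(x)=\max_{P\in\mathcal P}1_P(x)\big\langle|b(x)-b|^k|f_1|\big\rangle_P\prod_{j\ge2}\av{|f_j|}_P.
\]

\begin{prop}\label{prop:upper}
If the finite sparse family $\cS$ and the family $\mathcal P$ have depth at most $J$, then
\[
\|\cA_\cS^a\|\lesssim N_a^J\quad(a=0,1),\qquad\|\mathcal M_{\mathcal P}\|\lesssim N_0^J+N_1^J.
\]
These bounds hold on all of $\prod_jL^{p_j}(w_j)$.
\end{prop}

\begin{proof}
Write $f_j=h_j\sigma_j$ and normalize $\|f_j\|_{L^{p_j}(w_j)}=\|h_j\|_{L^{p_j}(\sigma_j)}=1$. By \eqref{eq:carl}, the numbers
\begin{equation}\label{eq:z}
z_{j,Q}=\sigma_j(Q)^{-1/t_j}\int_Q|f_j|=\sigma_j(Q)^{1/p_j}\av{|h_j|}_Q^{\sigma_j}
\end{equation}
satisfy $\|z_j\|_{\ell^{p_j}(\cS)}\lesssim1$. By \eqref{eq:sum},
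\[
\|\cA_\cS^1\vec f\|_{L^q(v)}\lesssim\Big\|\Big(\kappa_1(Q)\int_Q|b-m_Q|^k|h_1|\sigma_1\cdot\prod_{j\ge2}z_{j,Q}\Big)_Q\Big\|_{\ell^q}.
\]
This is $\lesssim N_1^J$ by Lemma \ref{lem:embed} and H\"older's inequality, since $\frac1q\le\frac1{s_1}+\sum_{j\ge2}\frac1{p_j}$.

Next, $\cA_\cS^0\vec f=\sum_Qz_Q\kappa_0(Q)|b-m_Q|^k1_Q$, where $z_Q=\prod_{j\ge1}z_{j,Q}$ and $\|z\|_{\ell^q}\le\|z\|_{\ell^p}\lesssim1$. If $q\le1$, subadditivity and Lemma \ref{lem:osc}(2) give the bound $B_0=N_0^J$. If $q>1$, integrate against $hv$ with $\|h\|_{L^{q'}(v)}=1$ and use Lemma \ref{lem:embed}, noting that $1\le\frac1{s_0}+\frac1p$.

Finally, select principal cubes in $\mathcal P$, starting from its maximal cubes. The children of a principal cube $P$ are the maximal cubes of $\mathcal P$ inside $P$ on which one of the $n+1$ functions $|f_1|,\dots,|f_n|,|b-m_P|^k|f_1|$ has average greater than $2(n+1)$ times its average on $P$. The principal cubes form a sparse family $\cS\subset\mathcal P$. Comparing each cube of $\mathcal P$ with the smallest principal cube containing it gives $\mathcal M_{\mathcal P}\vec f\lesssim\cA_\cS^0\vec f+\cA_\cS^1\vec f$.
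\end{proof}

As observed in \cite{LLO}, the inequality $X^{k-l}Y^l\le X^k+Y^k$ leaves only the two extreme terms: $\cA_{\cS,A}\le\cA_\cS^0+\cA_\cS^1$. Propositions \ref{prop:sparse} and \ref{prop:upper} now give $\|C_b^k(T)\|\lesssim N_0+N_1$.

\section{Proof of Theorem \ref{thm:main1}: the lower bound}\label{sec:lower}

We first treat one scale by a variant of the median method \cite{LOR19,Hyt}. Complex symbols are handled by pigeonholing and absorption; compare \cite{LL}, where minimizing polynomials are used.

Let $T$ be non-degenerate and let $Q_1$ be any cube. Apply the non-degeneracy at the centre of $Q_1$, with $r$ a large fixed multiple of $\ell(Q_1)$. The size and regularity of $K$ then give a cube $Q_0$ and $\zeta\in\C$ with $\ell(Q_0)=\ell(Q_1)\sim\dist(Q_0,Q_1)$ and
\begin{equation}\label{eq:pair}
|K(x,y)-\zeta|\le\tfrac12|\zeta|\quad\text{on }Q_0\times Q_1^n,\qquad|\zeta|\sim|Q_1|^{-n}.
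\end{equation}

\begin{lem}\label{lem:single}
Let $Y$ be $L^q(v)$ or $L^{q,\infty}(v)$, and let $\Gamma$ be the norm of $C_b^k(T)$ with target $Y$. For cubes as above, $W(Q_1)\omega_{Q_1}^k\lesssim\Gamma$. If $Y=L^q(v)$, then also $\kappa_a(Q_a)\mu_a(Q_a)^{1/t_a}\lesssim\Gamma$ for $a=0,1$.
\end{lem}

\begin{proof}
Write $\omega_a=\omega_{Q_a}$ and $W=W(Q_1)\sim W(Q_0)$, and let $0<\delta<1$. Cover the disc of radius $\omega_a$ about $m_{Q_a}$ by $O(\delta^{-2})$ discs of radius $\delta\omega_a$. This yields $c_a\in\C$ and $U_a\subset Q_a$ with
\[
|U_a|\gtrsim\delta^2|Q_a|,\qquad|b-c_a|\le\delta\omega_a\ \text{ on }U_a.
\]
Fix $\Lambda$ such that $|(1+z)^k-1|\le\frac12$ for $|z|\le1/\Lambda$, and set
\[
V_a=\{x\in Q_a:|b(x)-c_{1-a}|>\Lambda\delta\omega_{1-a}\}.
\]
We test with $f_j=\sigma_j1_{Q_1}$ for $j\ge2$ and two choices of $f_1$. Each $f_j$, $1\le j\le n$, is first restricted to $\{\sigma_j+|b|\le H\}$, and $H\to\infty$ is taken in the resulting inequality by monotone convergence.

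Let $f_1=\overline{(c_0-b)^k}\,|b-c_0|^{k(t_1-2)}\sigma_11_{V_1}$. For $x\in U_0$ and $y_1\in V_1$, the quotient $(b(x)-b(y_1))^k/(c_0-b(y_1))^k$ is within $\frac12$ of $1$. So is $K/\zeta$, by \eqref{eq:pair}, and thus their product has real part at least $\frac18$. Hence
\[
|C_b^k(T)\vec f|\gtrsim|Q_1|^{-n}\int_{V_1}|b-c_0|^{kt_1}\sigma_1\cdot\prod_{j\ge2}\sigma_j(Q_1)\quad\text{on }U_0,
\]
and the integral here equals $\|f_1\|_{L^{p_1}(w_1)}^{p_1}$. In the same way, $f_1=\sigma_11_{U_1}$ gives
\[
|C_b^k(T)\vec f|\gtrsim_\delta|Q_1|^{-n}|b-c_1|^k\prod_{j\ge1}\sigma_j(Q_1)\quad\text{on }V_0.
\]
Now put
\[
X_0=\frac{\|1_{Q_0}|b-c_1|^k\|_Y}{v(Q_0)^{1/q}},\qquad
X_1=\frac{\|1_{Q_1}|b-c_0|^k\|_{L^{t_1}(\sigma_1)}}{\sigma_1(Q_1)^{1/t_1}}.
\]
The two tests control the contributions of $V_1$ and $V_0$. With the definition of $V_a$ we get
\[
X_a\le C_\delta\Gamma/W+C\delta^k\omega_{1-a}^k,\qquad a=0,1.
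\]
If $\omega_a>0$, then $|b-c_{1-a}|>\omega_a/2$ on a subset of $Q_a$ of measure at least $2^{-d-2}|Q_a|$. So $\omega_a^k\le CX_a$, with $C$ independent of $\delta$. Since the $\omega_a$ are finite, a small $\delta$ gives $\omega_0^k+\omega_1^k\lesssim\Gamma/W$, and then $X_0+X_1\lesssim\Gamma/W$. Both claims follow.
\end{proof}

For $T=\cR_1$, translation invariance allows any cube to serve as $Q_0$ as well. Therefore
\begin{equation}\label{eq:B}
B_0+B_1\lesssim\|C_b^k(\cR_1)\|.
\end{equation}
The passage from one scale to all scales is the following estimate.

\begin{prop}\label{prop:lower}
Let $T$ be a Calder\'on--Zygmund operator with kernel $K(x,y)=\big((x-y_2)\cdot e_1\big)K_0(x,y)$, where $K_0>0$ and $K_0\sim(\sum_j|x-y_j|)^{-nd-1}$. If $B_0,B_1<\infty$, then for all integers $L\ge4$ and $J\ge0$,
\[
N_1^J\le C\|C_b^k(T)\|+C_LB_1+C2^{-L}(N_0^J+N_1^J).
\]
Here $C$ is independent of $L$ and $J$, and $C_L$ is independent of $J$.
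\end{prop}

\begin{proof}
Drop the index $1$ from $\sigma_1,t_1,s_1,\mu_1,\kappa_1$. We may assume $s<\infty$, so that $\frac1q=\frac1s+\sum_{j\ge2}\frac1{p_j}$. Fix $R$ and a sparse $\cS\subset\cD(R)$ whose cubes have side length at least $2^{-J}\ell(R)$. Subtracting a constant from $b$, we assume $m_R=0$. Then $\int_R|b|^{kt}\sigma\lesssim\mu(R)$ by Lemma \ref{lem:osc}(2).

\emph{Step 1: test functions.} Cut $E_Q$ into three parts of equal measure by two hyperplanes orthogonal to $e_1$. The left part $E_Q^-$ and the right part $E_Q^+$ are separated by at least $\ell(Q)/6$ in the direction $e_1$. Discard at most half of $E_Q^-$ so that $\sigma_2,\dots,\sigma_n$ are bounded on it. For $x\in E_Q^+$, $y_2,\dots,y_n\in E_Q^-$ and all $y_1\in\R^d$,
\begin{equation}\label{eq:pos}
0<K(x,y)\sim\frac{\ell(Q)}{(\ell(Q)+|x-y_1|)^{nd+1}}.
\end{equation}
Let $\beta_Q$ be a median of $|b|$ on $E_Q^+$, and let $F_Q=\{x\in E_Q^+:|b(x)|\le\beta_Q\}$. The sets $F_Q$ are disjoint and $v(F_Q)\sim v(Q)$. Since also $|b|\ge\beta_Q$ on at least half of $E_Q^+$,
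\begin{equation}\label{eq:beta}
\sum_{Q\in\cS}\beta_Q^{kt}\sigma(Q)\lesssim\int_R|b|^{kt}\sigma\lesssim\mu(R).
\end{equation}

Put $\varphi=\overline{(-b)^k}\,|b|^{k(t-2)}1_{R\cap\{b\ne0\}}$ and $f_1=\varphi\sigma$, so that $\|f_1\|_{L^{p_1}(w_1)}\lesssim\mu(R)^{1/p_1}$. For $j\ge2$ take any non-negative sequence $z_j$ in the unit ball of $\ell^{p_j}(\cS)$, and let
\[
f_{j,Q}=z_{j,Q}\,\sigma_j(Q)^{-1/p_j}\sigma_j1_{E_Q^-},\qquad f_j=\sum_{Q\in\cS}f_{j,Q},\qquad D_Q=\frac1{|Q|^n}\prod_{j\ge2}\int f_{j,Q}.
\]
Then $\|f_j\|_{L^{p_j}(w_j)}\le1$ and
\begin{equation}\label{eq:D}
D_Q\,v(F_Q)^{1/q}\sim\kappa(Q)\prod_{j\ge2}z_{j,Q}.
\end{equation}
For $x\in F_Q$ define
\[
I_Q(x)=\int K(x,y)(b(x)-b(y_1))^kf_1(y_1)\prod_{j\ge2}f_{j,Q}(y_j)\ud y.
\]
The integral converges absolutely, by \eqref{eq:pos} and because $(1+|b|)^kf_1\in L^1$.

\emph{Step 2: random signs.} We claim that
\begin{equation}\label{eq:random}
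\Big\|\sum_{Q\in\cS}1_{F_Q}I_Q\Big\|_{L^q(v)}\lesssim\|C_b^k(T)\|\,\mu(R)^{1/p_1}.
\end{equation}
By dominated convergence and Fatou's lemma, it suffices to prove this with $f_1$ restricted to $\{\sigma+|b|\le H\}$, uniformly in $H$. Then $I_Q=C_b^k(T)(f_1,f_{2,Q},\dots,f_{n,Q})$ almost everywhere on $F_Q$.

For complex numbers $\xi_P$ and independent random signs $\varepsilon_P$ we have $|\xi_Q|^q\le2\,\mathbb E|\sum_P\varepsilon_P\xi_P|^q$, because $\max_\pm|X\pm\xi_Q|\ge|\xi_Q|$ for all $X\in\C$. Applying this in each of the entries $2,\dots,n$ gives, on $F_Q$,
\[
|I_Q|^q\le2^{n-1}\,\mathbb E\Big|C_b^k(T)\Big(f_1,\sum_P\varepsilon_{2,P}f_{2,P},\dots,\sum_P\varepsilon_{n,P}f_{n,P}\Big)\Big|^q.
\]
The right side does not depend on $Q$, and $|\sum_P\varepsilon_{j,P}f_{j,P}|=f_j$. Integrating over the disjoint sets $F_Q$ proves \eqref{eq:random}.

\emph{Step 3: the local part and the tail.} Split $I_Q=I_Q'+I_Q''$ according to whether $y_1\in2^LQ$ or not. For $x\in F_Q$ and $y_1\in R$, the binomial theorem and Young's inequality give
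\[
\Re\big[(b(x)-b(y_1))^k\varphi(y_1)\big]\ge\tfrac12|b(y_1)|^{kt}-C\beta_Q^{kt}.
\]
By \eqref{eq:pos} and doubling, there is $c>0$ independent of $L$ such that
\begin{equation}\label{eq:near}
\Re I_Q'\ge D_Q\big(c\,\mu(Q)-C_L\beta_Q^{kt}\sigma(Q)\big)\quad\text{on }F_Q.
\end{equation}
For the tail, \eqref{eq:pos} gives
\[
|I_Q''(x)|\lesssim\sum_{i\ge L:\ R\not\subset2^iQ}2^{-i}\big\langle|b(x)-b|^k|f_1|\big\rangle_{2^{i+1}Q}\prod_{j\ge2}\av{f_j}_{2^{i+1}Q}.
\]
Each cube $2^{i+1}Q$ in this sum has side length at most $4\ell(R)$. It therefore lies in a cube of comparable size from one of the finite families
\[
\mathcal P_\iota=\{P\in\cD_\iota:\ P\cap R\ne\emptyset,\ \ 2^{L+1-J}\ell(R)\le\ell(P)\le24\,\ell(R)\}.
\]
Thus $|I_Q''|\lesssim2^{-L}\sum_\iota\mathcal M_{\mathcal P_\iota}\vec f$ on $F_Q$. Since $L\ge4$, these families have depth at most $J$. Proposition \ref{prop:upper} and the disjointness of the $F_Q$ give
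\begin{equation}\label{eq:far}
\Big\|\sum_{Q\in\cS}1_{F_Q}I_Q''\Big\|_{L^q(v)}\lesssim2^{-L}(N_0^J+N_1^J)\,\mu(R)^{1/p_1}.
\end{equation}

\emph{Step 4: two kinds of cubes.} Let $\mathcal G$ consist of the $Q\in\cS$ with $c\,\mu(Q)\ge2C_L\beta_Q^{kt}\sigma(Q)$. For these cubes \eqref{eq:near} gives $D_Q\mu(Q)\lesssim|I_Q|+|I_Q''|$ on $F_Q$. By \eqref{eq:D}, \eqref{eq:random} and \eqref{eq:far},
\[
\Big\|\kappa\mu\prod_{j\ge2}z_j\Big\|_{\ell^q(\mathcal G)}\lesssim\Big(\|C_b^k(T)\|+2^{-L}(N_0^J+N_1^J)\Big)\mu(R)^{1/p_1}.
\]
The supremum of the left side over the $z_j$ is $\|\kappa\mu\|_{\ell^s(\mathcal G)}$. For the remaining cubes, \eqref{eq:beta} gives $\sum_{Q\in\cS\setminus\mathcal G}\mu(Q)\lesssim_L\mu(R)$. Hence $\|\kappa\mu\|_{\ell^s(\cS\setminus\mathcal G)}\lesssim_LB_1\mu(R)^{1/p_1}$ by \eqref{eq:trivial}. As $t'=p_1$, adding the two bounds proves the proposition.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main1}. Suppose that
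\[
\Gamma=\|C_b^k(\cR_1)\|+\|C_b^k(\cR_2)\|<\infty.
\]
Then $B_0+B_1\lesssim\Gamma$ by \eqref{eq:B}. We claim that
\begin{equation}\label{eq:absorb}
N_a^J\le C_L\Gamma+C2^{-L}(N_0^J+N_1^J),\qquad a=0,1.
\end{equation}
For $a=1$ this is Proposition \ref{prop:lower} with $T=\cR_2$. For $a=0$ we may assume $s_0<\infty$, so that $q\ge p>1$. Let $T'$ be the transpose of $\cR_2-\cR_1$ in the first entry. Its kernel is
\[
\frac{(x-y_2)\cdot e_1}{\big(|x-y_1|^2+\sum_{j\ge2}|y_1-y_j|^2\big)^{(nd+1)/2}},
\]
which has the form required in Proposition \ref{prop:lower}. For admissible tuples, \eqref{eq:expand} gives
\[
\int f_1\,C_b^k(T')(g,f_2,\dots,f_n)=(-1)^k\int g\,C_b^k(\cR_2-\cR_1)(f_1,\dots,f_n).
\]
So $C_b^k(T')$ has norm at most $\Gamma$ when $(p_1,q,\sigma_1,v)$ is replaced by $(q',p_1',v,\sigma_1)$. This replacement interchanges $(\sigma_0,t_0)$ and $(\sigma_1,t_1)$. It therefore preserves \eqref{eq:standing} and $\frac1p-\frac1q=n-\sum_j\frac1{t_j}$, and it interchanges the indices $0$ and $1$ in $B_a$ and $N_a^J$. Proposition \ref{prop:lower} applied to $T'$ gives \eqref{eq:absorb} for $a=0$.

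Add the two inequalities \eqref{eq:absorb} and fix $L$ large. By \eqref{eq:finite} the last term can be absorbed, so $N_0^J+N_1^J\lesssim\Gamma$ uniformly in $J$. Letting $J\to\infty$ completes the proof.

\section{Proofs of Theorems \ref{thm:main2} and \ref{thm:main3}}\label{sec:bloom}

The two multilinear Muckenhoupt conditions already imply a John--Nirenberg inequality, without any assumption on $\nu$.

\begin{lem}\label{lem:JN}
Under the hypotheses of Theorem \ref{thm:main2} there is $\varepsilon>0$ with the following property. If $a\in\{0,1\}$, $\theta\ge0$, $0<\tau<\infty$ and $\theta\tau\le(1+\varepsilon)t_a$, then
\[
\big(\av{|b-m_Q|^\tau}_Q^{\sigma_a}\big)^{1/\tau}\lesssim[b]_\theta\,W(Q)^{-\theta}.
\]
\end{lem}

\begin{proof}
Let $(u_0,r_0)=(\prod_jw_j^{p/p_j},\,p)$ and $(u_1,r_1)=(\lambda_1^{1-q_1'},\,q_1')$. Then $u_a\in A_\infty$, $u_a^{1/r_a}=\nu\sigma_a^{1/t_a}$ and $\frac1{r_a}=\frac1{t_a}+\alpha$. Drop the index $a$. By \eqref{eq:W}, $W(P)^{-1}\sigma(P)^{1/t}\sim u(P)^{1/r}$. With $\xi=\theta\tau/t$ this gives
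\begin{equation}\label{eq:factor}
W(P)^{-\theta\tau}\sigma(P)\sim u(P)^{\xi(t/r-1)}\big(\av{u/\sigma}_P^\sigma\big)^\xi\sigma(P).
\end{equation}
Choose $\gamma>1$ such that $u$ satisfies a reverse H\"older inequality with exponent $\gamma^2$. Since $\sigma\in A_\infty$, for small $\varepsilon$ we have
\[
\av{u^{1+\varepsilon}\sigma^{-\varepsilon}}_Q\le\av{u^{(1+\varepsilon)\gamma}}_Q^{1/\gamma}\av{\sigma^{-\varepsilon\gamma'}}_Q^{1/\gamma'}\lesssim\av{u}_Q^{1+\varepsilon}\av{\sigma}_Q^{-\varepsilon}.
\]
Let $\wt\cS\subset\cD(Q)$ come from Lemma \ref{lem:osc}(1) with $\cS=\{Q\}$. The last inequality and \eqref{eq:carl} give
\[
\sum_{P\in\wt\cS}\big(\av{u/\sigma}_P^\sigma\big)^\xi\sigma(P)\lesssim\big(\av{u/\sigma}_Q^\sigma\big)^\xi\sigma(Q)
\]
for $\xi=1+\varepsilon$. H\"older's inequality extends this to $0\le\xi\le1+\varepsilon$. Since $t\ge r$, the first factor on the right of \eqref{eq:factor} is largest for $P=Q$. Hence, by \eqref{eq:sum},
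\[
\int_Q|b-m_Q|^\tau\sigma\lesssim[b]_\theta^\tau\sum_{P\in\wt\cS}W(P)^{-\theta\tau}\sigma(P)\lesssim[b]_\theta^\tau\,W(Q)^{-\theta\tau}\sigma(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By homogeneity we may assume $[b_\ell]_{\theta_\ell}\le1$ and $f_j=h_j\sigma_j$ with $\|h_j\|_{L^{p_j}(\sigma_j)}=1$. For $A\subset\{1,\dots,k\}$ put
\[
\Phi_Q^A=\prod_{\ell\in A}W(Q)^{\theta_\ell}|b_\ell-m_Q(b_\ell)|.
\]
Apply Lemma \ref{lem:JN} to $b_\ell$ with $\frac1{\tau_\ell}=\frac{\theta_\ell+\varepsilon/(2k)}{(1+\varepsilon)t_a}$. These numbers add up to $\frac1{\rho t_a}$, where $\rho=\frac{1+\varepsilon}{1+\varepsilon/2}>1$. So H\"older's inequality gives
\begin{equation}\label{eq:Phi}
\av{(\Phi_Q^A)^{\rho t_a}}_Q^{\sigma_a}\lesssim1\qquad\text{for all }A\text{ and }a=0,1.
\end{equation}
Fix a finite sparse $\cS$. Define $z_{j,Q}$ by \eqref{eq:z} for $j\ge2$, and let
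\[
z_{1,Q}=\sigma_1(Q)^{1/p_1}\big(\av{|h_1|^r}_Q^{\sigma_1}\big)^{1/r},\qquad r=(\rho t_1)'<p_1.
\]
By \eqref{eq:carl}, $z_Q=\prod_jz_{j,Q}$ satisfies $\|z\|_{\ell^q}\le\|z\|_{\ell^p}\lesssim1$. Using $\sum_\ell\theta_\ell=1$, and then \eqref{eq:Phi} with $a=1$,
\[
\cA_{\cS,A}\vec f=\sum_{Q\in\cS}\frac{\Phi_Q^{A^c}1_Q}{W(Q)}\av{\Phi_Q^A|f_1|}_Q\prod_{j\ge2}\av{|f_j|}_Q\lesssim\sum_{Q\in\cS}z_Q\,v(Q)^{-1/q}\Phi_Q^{A^c}1_Q.
\]
If $q\le1$, the $L^q(v)$ norm of the last sum is $\lesssim1$ by subadditivity and \eqref{eq:Phi} with $a=0$. If $q>1$, its integral against $|h|v$ is at most a constant times
\[
\sum_{Q\in\cS}z_Q\,v(Q)^{1/q'}\big(\av{|h|^{(\rho q)'}}_Q^v\big)^{1/(\rho q)'}\lesssim\|h\|_{L^{q'}(v)},
\]
by \eqref{eq:Phi} and \eqref{eq:carl}. Proposition \ref{prop:sparse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Part (1) is Lemma \ref{lem:single} with $Y=L^{q,\infty}(v)$. The sufficiency in (2) is Theorem \ref{thm:main2}.

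For the necessity we test on symbols dominated by the Bloom weight, an idea from \cite[Section 6]{LOR21}. As $q=p$, we have $W(P)=\prod_{j=0}^n\av{\sigma_j}_P^{1/t_j}$. By \eqref{eq:standing}, the inequalities $\sigma_j\gtrsim\av{\sigma_j}_P$, $0\le j\le n$, all hold on $P$ outside a set of measure at most $2^{-d-2}|P|$. Where they hold, $\nu\lesssim W(P)^{-1}$. So for any cube $Q$ the symbol $b=\nu^{1/k}1_Q$ has $[b]_{1/k}\lesssim1$.

The assumed bound and \eqref{eq:B} give $B_0+B_1\lesssim1$ for this symbol. Since $b=0$ on $3Q\setminus Q$ and $\sigma_a(Q)\lesssim\sigma_a(3Q\setminus Q)$, we have $\int_Q\nu^{t_a}\sigma_a\lesssim\mu_a(3Q)$. Therefore
\[
\sup_Q\ \av{\nu^{t_a}\sigma_a}_Q^{1/t_a}\prod_{j\ne a}\av{\sigma_j}_Q^{1/t_j}<\infty,\qquad a=0,1.
\]
Finally, $\nu^{t_0}\sigma_0=\prod_jw_j^{p/p_j}$ and $\nu^{t_1}\sigma_1=\lambda_1^{1-p_1'}$, so these are the two $A_{\vec p}$ conditions.
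\end{proof}

\section{Further discussions}\label{sec:ex}

We close by showing that the Bloom condition, the conditions $B_a<\infty$ and the conditions $N_a<\infty$ define three different classes of symbols.

\begin{exmp}\label{ex}
Let $d=k=1$, $n=2$, $p_1=p_2=2$, $q=p=1$, $w_1=w_2=1$ and $v=\min(|x|,1)^{1/2}\in A_2$. Then $\nu=1/v\in A_1$, $s_0=\infty$, $s_1=2$, $\kappa_0(Q)=|Q|^{-1}$ and $\kappa_1(Q)=|Q|^{-1/2}\av{v}_Q$. For $\gamma\ge0$ consider
\[
b(x)=x^{-1/2}\big(\log(e/x)\big)^{-\gamma}1_{(0,1)}(x).
\]
Since $0\le b\le\nu$, we have $b\in\BMO_\nu$ and $N_0=B_0\le1$ for every $\gamma\ge0$. We claim that
\[
B_1<\infty\iff\gamma>\tfrac12,\qquad\qquad N_1<\infty\iff\gamma\ge1.
\]

If $\gamma\le\frac12$, then $b\notin L^2(0,1)$, so $B_1=N_1=\infty$. Let $\gamma>\frac12$. We have $\kappa_1(Q)^2\mu_1(Q)\le\av{v}_Q^2\av{b^2}_Q$. If $\dist(Q,0)\ge|Q|$, this is bounded because $v$ is comparable to a constant on $Q$. Otherwise $v^2\le2|Q|$ on $Q$, and it is at most $2\|b\|_{L^2}^2$. So $B_1<\infty$.

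The intervals $Q_i=[0,2^{-i})$ form a sparse family, with $\kappa_1(Q_i)=\frac23$ and $\mu_1(Q_i)\sim i^{1-2\gamma}$ for large $i$. Taking $R=Q_I$ and $\cS=\{Q_i:I\le i\le2I\}$ in \eqref{eq:test} gives $N_1\gtrsim I^{1-\gamma}$. Hence $N_1=\infty$ for $\gamma<1$.

Now let $\gamma\ge1$. Splitting $bf$ at $|x|/2$ gives
\[
v(x)M(bf)(x)\lesssim\frac{v(x)}{|x|}\int_0^{|x|}b|f|+Mf(x).
\]
By the weighted Hardy inequality \cite{Muck}, the first term is bounded on $L^2$ provided that
\[
\sup_{r>0}\int_r^\infty\frac{v(x)^2}{x^2}\ud x\int_0^rb^2<\infty,
\]
and this holds for $\gamma\ge1$. Using $bv\le1$, and Proposition \ref{prop:sparse} with no symbols, we get
\[
\|[b,T]_1(f_1,f_2)\|_{L^1(v)}\lesssim\|T(f_1,f_2)\|_{L^1}+\int M(bf_1)\,Mf_2\,v\lesssim\|f_1\|_{L^2}\|f_2\|_{L^2}
\]
for every bilinear Calder\'on--Zygmund operator $T$. Theorem \ref{thm:main1} then gives $N_1<\infty$.
\end{exmp}

\end{document}
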